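\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\wf}{\widehat{f}}
\newcommand{\pt}{\partial}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A Short Proof of the Fourier Rearrangement Principle]{A short proof of the sharp rearrangement principle in Fourier space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lenzmann and Sok on the symmetric-decreasing rearrangement in Fourier space, including the case of equality. The key step is that equality in the Hardy--Littlewood majorant inequality makes the phase $z=\wf/|\wf|$ a distributional solution of $\nabla z = cz$ with a constant vector $c$. This follows by moving one derivative across a convolution. The argument needs no regularity of the phase, so the continuity hypothesis on $\wf$ in the original theorem can be dropped.
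\end{abstract}

\maketitle

\section{Introduction and Main Result}

When a variational problem on $\R^d$ is invariant under rotations, one would like to know whether its optimizers are radial. For energies with first-order derivatives, the usual tools are Schwarz symmetrization and the maximum principle. Neither is available in general at higher order. A typical example is the minimization of
$$
\frac{\| \Delta f \|_{L^2}^2 + \| f \|_{L^2}^2}{\| f \|_{L^4}^2} \quad \mbox{over $f \in H^2(\R^d) \setminus \{0\}$},
$$
where the symmetric-decreasing rearrangement $f^*$ of a competitor need not even belong to $H^2(\R^d)$.

Lenzmann and Sok \cite{LeSo} overcame this obstacle by means of the \textbf{Fourier rearrangement}
$$
f^\sharp = \FF^{-1} \big\{ (\wf\,)^* \big\}, \qquad f \in L^2(\R^d),
$$
which is always radial and real-valued. They proved that passing from $f$ to $f^\sharp$ does not increase the kinetic energy, whatever its order, and does not decrease the $L^p$-norms with $p \in 2\N \cup \{\infty\}$. For continuous $\wf$ and $p>2$, they also determined when both quantities remain unchanged.

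This last assertion is the difficult one. Equality of the kinetic energies identifies the modulus of $\wf$. The phase has to be recovered from equality in the \textbf{Hardy--Littlewood majorant inequality} \cite{HaLi}, which reads
$$
\| f \|_{L^p} \leq \| f^\bullet \|_{L^p} \quad \mbox{with} \quad f^\bullet = \FF^{-1} \big\{ |\wf\,| \big\}.
$$
In \cite[Lemmas 5.2 and A.1]{LeSo}, the phase is lifted to a continuous real function, and $\|f\|_{L^p}^p$ is expanded in autocorrelations integrated over a linear subspace. This yields a congruence modulo $2\pi$ almost everywhere, which is improved to a pointwise midpoint identity. That identity is then solved, and local solutions are patched together if $\{\wf \neq 0\}$ is not simply connected. The later papers \cite{BuLeScSo, BuLeSo} rely on this result, and we are not aware of another proof; see also the survey \cite{Fr}.

The purpose of this note is to replace all of these steps by one observation. For $p=4$, equality says that the phase $z = \wf/|\wf|$ has the property that $z(\xi) z(\eta)$ depends only on $\xi+\eta$. Applying $\nabla_\xi - \nabla_\eta$, we get
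$$
\nabla z(\xi)\, z(\eta) = z(\xi)\, \nabla z(\eta).
$$
The variables separate, so $\nabla z = cz$ and $z$ is an exponential. In the sense of distributions, this computation is valid for any measurable phase, and it works equally well for every even $p \geq 4$.

We consider the same class of operators as \cite{LeSo}.

\begin{assumption} \label{ass:L}
The operator $L$ is the Fourier multiplier whose symbol $\omega : \R^d \to \R$ has the following properties.
\begin{itemize}
\item[(i)] For some $s \geq 0$ and $C \geq 0$, we have $0 \leq \omega(\xi) \leq C(1+|\xi|^{2s})$ almost everywhere.
\item[(ii)] $\omega(\xi)$ is a strictly increasing function of $|\xi|$.
\end{itemize}
\end{assumption}

In particular, $\langle f, Lf \rangle = \int_{\R^d} \omega |\wf|^2 \, d\xi$ is finite for $f \in H^s(\R^d)$. As usual, $p'$ is the exponent conjugate to $p$, and $f \in \FF(L^{p'}(\R^d))$ means that $\wf \in L^{p'}(\R^d)$.

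\begin{theorem}[Strict Fourier Rearrangement] \label{thm:main}
Let $d \geq 1$, let $L$ and $s$ be as in Assumption \ref{ass:L}, and let $p \in \{4,6,8,\ldots\} \cup \{\infty\}$. If $f \in H^s(\R^d) \cap \FF(L^{p'}(\R^d))$, then $f^\sharp$ belongs to the same space and
\begin{equation} \label{ineq:main}
\langle f^\sharp, L f^\sharp \rangle \leq \langle f, L f \rangle, \qquad \| f \|_{L^p} \leq \| f^\sharp \|_{L^p}.
\end{equation}
Both inequalities are equalities if and only if there are $\alpha \in \R$ and $x_0 \in \R^d$ such that
\begin{equation} \label{eq:rigid}
f(x) = e^{i\alpha} f^\sharp(x-x_0) \quad \mbox{for a.\,e.~$x \in \R^d$}.
\end{equation}
In that case, $f$ becomes radial and real-valued after a translation and a constant change of phase.
\end{theorem}

\begin{remarks*}
1) This is \cite[Theorem 1]{LeSo} without the hypothesis that $\wf$ be continuous. The third remark after that theorem suggests that the hypothesis can probably be removed.

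2) The complete proof is contained in Sections \ref{sec:prelim} and \ref{sec:major}, and it uses no result from \cite{LeSo}. Apart from basic real analysis, it relies only on the classical rearrangement inequality \eqref{ineq:BLL}, which \cite{LeSo} uses as well. The optional appendix shows that Riesz's inequality for three functions would suffice.

3) The non-strict inequalities and the case $p=\infty$ are handled with the ideas of \cite{LeSo}, in condensed form. What differs is the treatment of the phase for finite $p$, and its ingredients have a history. Equality in a convolution estimate leads to a Cauchy--Pexider equation also in sharp Fourier extension theory; see Foschi \cite{Fo} and Christ--Shao \cite{ChSh}. The measurable solutions of that equation on a ball are known; see \cite[Lemma 2.1]{Ch}, where the result is credited to Christ. The method of differentiating a functional equation in the sense of distributions goes back at least to Feny\H{o} \cite{Fe}. We do not invoke these results, since the equation can be solved here in a few lines.
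\end{remarks*}

\section{Applications: Symmetry of Optimizers}

Each application in \cite{LeSo} requires a proof, based on the Euler--Lagrange equation, that the optimizer has a continuous Fourier transform. With Theorem \ref{thm:main} this step disappears. We recover the symmetry of the optimizers in \cite[Theorems 2--4]{LeSo}, and in (b) below the symbol of $L$ is now allowed to be discontinuous.

\begin{theorem} \label{thm:app}
Let $p \geq 4$ be even, $s > d(\frac12-\frac1p)$, and $\lambda, \gamma > 0$. Suppose that $Q \not\equiv 0$ is one of the following:
\begin{itemize}
\item[(a)] a minimizer on $H^s(\R^d) \setminus \{0\}$ of $\| (-\Delta)^{s/2} f \|_{L^2}^{\theta} \| f \|_{L^2}^{1-\theta} / \| f \|_{L^p}$, where $\theta = \frac{d}{s}(\frac12-\frac1p)$;
\item[(b)] a minimizer on $H^s(\R^d) \setminus \{0\}$ of $(\langle f, Lf \rangle + \lambda \| f \|_{L^2}^2)/\| f \|_{L^p}^2$, where $L$ satisfies Assumption \ref{ass:L} with this $s$;
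\item[(c)] a maximizer of $\int_{\R^d} (e^{\gamma |f|^2}-1)\,dx$ subject to $\| (-\Delta)^{d/4} f \|_{L^2}^2 + \| f \|_{L^2}^2 \leq 1$, the supremum being finite.
\end{itemize}
Then $Q = e^{i\alpha} Q^\sharp(\cdot - x_0)$ for some $\alpha \in \R$ and $x_0 \in \R^d$.
\end{theorem}

\begin{proof}
Note that $\| Q^\sharp \|_{L^2} = \| Q \|_{L^2}$, and that $H^s \subset \FF(L^{p'})$ by H\"older's inequality whenever $s > d(\frac12-\frac1p)$. In cases (a) and (b), with $L=(-\Delta)^s$ in (a), a strict inequality in \eqref{ineq:main} would make $Q^\sharp$ a better competitor than $Q$. So both are equalities and Theorem \ref{thm:main} applies.

In case (c), we take $L = (-\Delta)^{d/2}$ and $s=d/2$. The functional equals $\sum_{n \geq 1} \gamma^n \| f \|_{L^{2n}}^{2n}/n!$, and no term decreases when $Q$ is replaced by the admissible function $Q^\sharp$. Hence $\| Q \|_{L^4} = \| Q^\sharp \|_{L^4}$. If we had $\langle Q^\sharp, LQ^\sharp \rangle < \langle Q, LQ \rangle$, then $tQ^\sharp$ would be admissible for some $t>1$ and give a larger value. We conclude by Theorem \ref{thm:main} with $p=4$.
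\end{proof}

\section{Preliminaries and the Non-Strict Inequalities} \label{sec:prelim}

We use the convention $\wf(\xi) = \int_{\R^d} e^{-2\pi i x \cdot \xi} f(x)\,dx$. For a set $A \subset \R^d$ of finite measure, $A^*$ is the open ball centered at the origin with $|A^*|=|A|$. A measurable function $F$ \emph{vanishes at infinity} if $|\{|F|>t\}| < \infty$ for all $t>0$. Its rearrangement $F^* \geq 0$ is then defined by $\{F^* > t\} = \{|F|>t\}^*$ for $t>0$. Thus $F$ and $F^*$ have the same $L^q$-norms, and $\{F^*>0\}$ is an open ball or $\R^d$ unless $F=0$ almost everywhere.

The rearrangement inequality of Brascamp, Lieb and Luttinger \cite[Theorem 3.4]{BrLiLu} states that
\begin{equation} \label{ineq:BLL}
\int_{(\R^d)^n} \prod_{j=1}^N h_j \Big( \sum_{k=1}^n b_{jk} \xi_k \Big) \, d\xi_1 \cdots d\xi_n \leq \int_{(\R^d)^n} \prod_{j=1}^N h_j^* \Big( \sum_{k=1}^n b_{jk} \xi_k \Big) \, d\xi_1 \cdots d\xi_n
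\end{equation}
for all real numbers $b_{jk}$ and all functions $h_j \geq 0$ vanishing at infinity; see also Rogers \cite{Ro}.

We write $F^{[m]} = F \ast \cdots \ast F$ with $m$ factors. If $p=2m$ and $\wf \in L^{p'}(\R^d)$, then
\begin{equation} \label{eq:conv}
\| f \|_{L^p}^m = \| f^m \|_{L^2} = \| \wf^{\,[m]} \|_{L^2}.
\end{equation}
Indeed, $\FF(f^m) = \wf^{\,[m]}$ for Schwartz functions, and both sides depend continuously on $\wf \in L^{p'}$ as elements of $L^2$. For the left side this follows from the Hausdorff--Young and H\"older inequalities. For the right side it follows from Young's inequality, since $m/p' = m - \frac12$.

\begin{lemma} \label{lem:weight}
Let $0 \leq u \in L^2(\R^d)$, and let $\omega(\xi)$ be an a.\,e.~nonnegative, nondecreasing function of $|\xi|$ with $\int \omega u^2 < \infty$. Then $\int \omega (u^*)^2 \leq \int \omega u^2$. If $\omega$ is strictly increasing, equality implies $u=u^*$ almost everywhere.
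\end{lemma}

\begin{proof}
Let $A_t = \{u>t\}$, let $R_t$ be the radius of $A_t^*$, and let $\omega_t$ be the value of $\omega$ at $|\xi|=R_t$. The sets $A_t \setminus A_t^*$ and $A_t^* \setminus A_t$ have equal measure, with $\omega \geq \omega_t$ on the first and $\omega \leq \omega_t$ on the second. Therefore
$$
\int_{A_t} \omega = \int_{A_t^*} \omega + \int_{A_t \triangle A_t^*} |\omega - \omega_t| .
$$
Integration against $2t\,dt$ over $(0,\infty)$ gives the inequality. In the case of equality, the last term vanishes for a.\,e.~$t$. For strictly increasing $\omega$ this means $|A_t \triangle A_t^*| = 0$, and so $\int |u-u^*| = \int_0^\infty |A_t \triangle A_t^*| \, dt = 0$.
\end{proof}

\begin{lemma} \label{lem:chain}
If $p \in 2\N \cup \{\infty\}$ and $\wf \in L^{p'}(\R^d)$, then $\| f \|_{L^p} \leq \| f^\bullet \|_{L^p} \leq \| f^\sharp \|_{L^p}$.
\end{lemma}

\begin{proof}
Put $u = |\wf|$. For $p=2m$, the first inequality follows from \eqref{eq:conv} and $|\wf^{\,[m]}| \leq u^{[m]}$. The second follows from \eqref{eq:conv} and \eqref{ineq:BLL}, because
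$$
\| u^{[m]} \|_{L^2}^2 = \int u(\xi_1) \cdots u(\xi_{2m-1}) \, u(\xi_1 + \cdots + \xi_m - \xi_{m+1} - \cdots - \xi_{2m-1}) \, d\xi_1 \cdots d\xi_{2m-1}.
$$
For $p=\infty$, we have $\| f \|_{L^\infty} \leq \| \wf \|_{L^1}$, with equality (attained at $x=0$) when $\wf \geq 0$. Hence $\| f \|_{L^\infty} \leq \| f^\bullet \|_{L^\infty} = \| u \|_{L^1} = \| u^* \|_{L^1} = \| f^\sharp \|_{L^\infty}$.
\end{proof}

\section{Equality in the Majorant Inequality and Proof of Theorem \ref{thm:main}} \label{sec:major}

We now come to the key lemma.

\begin{lemma} \label{lem:phase}
Let $p \in \{4,6,8,\ldots\} \cup \{\infty\}$ and $\wf \in L^{p'}(\R^d)$. Suppose that $\{\wf \neq 0\}$ agrees up to a null set with a nonempty connected open set $\Omega$. If $\| f \|_{L^p} = \| f^\bullet \|_{L^p}$, then there are $\alpha \in \R$ and $\beta \in \R^d$ such that
$$
\wf(\xi) = e^{i(\alpha + \beta \cdot \xi)} |\wf(\xi)| \quad \mbox{for a.\,e.~$\xi \in \R^d$}.
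$$
\end{lemma}

\begin{proof}
Write $\wf = zu$, where $u = |\wf|$ and $z$ is a Borel function with $|z|=1$. In Steps 1 and 2, we assume that $p=2m$ with $m \geq 2$.

\subsubsection*{Step 1} We have $|\wf^{\,[m]}| \leq u^{[m]}$, and by \eqref{eq:conv} the two sides have the same finite $L^2$-norm. Hence $\wf^{\,[m]} = Z u^{[m]}$ almost everywhere, for some Borel function $Z$ with $|Z|=1$. Integrating first with the sum $\xi_1 + \cdots + \xi_m$ held fixed, we find
\begin{multline*}
\int_{(\R^d)^m} \Big( 1 - \re \frac{z(\xi_1) \cdots z(\xi_m)}{Z(\xi_1 + \cdots + \xi_m)} \Big) \, u(\xi_1) \cdots u(\xi_m) \, d\xi_1 \cdots d\xi_m \\
= \int_{\R^d} \Big( u^{[m]} - \re \frac{\wf^{\,[m]}}{Z} \Big) = 0 .
\end{multline*}
This use of Tonelli's theorem is justified because the integrand on the left is nonnegative. For the same reason, that integrand vanishes almost everywhere, and thus
\begin{equation} \label{eq:pexider}
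z(\xi_1) \cdots z(\xi_m) = Z(\xi_1 + \cdots + \xi_m) \quad \mbox{for a.\,e.~$(\xi_1, \ldots, \xi_m) \in \Omega^m$}.
\end{equation}

\subsubsection*{Step 2} For complex-valued $\varphi \in C_c^\infty(\Omega)$, set $\ell(\varphi) = \int z \varphi$. Testing \eqref{eq:pexider} against $\varphi_1(\xi_1) \cdots \varphi_m(\xi_m)$ gives
$$
\ell(\varphi_1) \cdots \ell(\varphi_m) = \int_{\R^d} Z \, (\varphi_1 \ast \cdots \ast \varphi_m).
$$
Fix $\psi \in C_c^\infty(\Omega)$ with $\ell(\psi)=1$, and take $\varphi_k = \psi$ for all $k \geq 3$. Since $(\pt_j \varphi) \ast \psi = \varphi \ast (\pt_j \psi)$, the choices $(\varphi_1, \varphi_2) = (\pt_j \varphi, \psi)$ and $(\varphi_1, \varphi_2) = (\varphi, \pt_j \psi)$ produce the same right-hand side. Therefore
$$
\ell(\pt_j \varphi) = \ell(\varphi) \, \ell(\pt_j \psi) \quad \mbox{for all $\varphi \in C_c^\infty(\Omega)$ and $1 \leq j \leq d$}.
$$
This says that $\nabla z = cz$ in $\mathcal{D}'(\Omega)$, where $c \in \C^d$ has the components $c_j = -\ell(\pt_j \psi)$. So $e^{-c \cdot \xi} z$ has zero distributional gradient on the connected open set $\Omega$, and hence $z(\xi) = a e^{c \cdot \xi}$ a.\,e.~in $\Omega$ with a constant $a \in \C$. Since $|z|=1$, we must have $\re c = 0$ and $|a|=1$. This proves the claim, as $\wf = 0$ a.\,e.~outside $\Omega$.

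\subsubsection*{Step 3} Let $p=\infty$. Then $f$ is continuous and tends to zero at infinity, so $f(x_0) = e^{i\alpha} \| f \|_{L^\infty}$ for some $x_0 \in \R^d$ and $\alpha \in \R$. It follows that
$$
\int_{\R^d} e^{-i\alpha} e^{2\pi i x_0 \cdot \xi} \wf(\xi) \, d\xi = \| f \|_{L^\infty} = \| f^\bullet \|_{L^\infty} = \int_{\R^d} |\wf(\xi)| \, d\xi .
$$
Hence the first integrand equals its modulus almost everywhere, which is the claim with $\beta = -2\pi x_0$.
\end{proof}

\begin{remarks*}
1) Step 2 needs two factors between which a derivative can be moved. This is where $p>2$ enters.

2) For finite $p$ and an arbitrary open set $\Omega$, the same proof gives a single vector $\beta$, and only $\alpha$ may depend on the component of $\Omega$. The example following \cite[Lemma 5.2]{LeSo} shows that this dependence can occur.
\end{remarks*}

\subsection{Proof of Theorem \ref{thm:main}}
We may assume $f \not\equiv 0$, and we put $u = |\wf|$. Since $\| u^* \|_{L^{p'}} = \| u \|_{L^{p'}}$, we have $f^\sharp \in \FF(L^{p'}(\R^d))$. Lemma \ref{lem:weight} with the weight $(1+|\xi|^2)^s$ shows that $f^\sharp \in H^s(\R^d)$. The same lemma with the symbol of $L$, together with Lemma \ref{lem:chain}, gives \eqref{ineq:main}.

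Suppose that both inequalities are equalities. By Lemma \ref{lem:weight}, we have $u = u^*$ almost everywhere. Thus $f^\bullet = f^\sharp$, and $\{\wf \neq 0\}$ is an open ball or $\R^d$ up to a null set. Lemma \ref{lem:phase} now yields $\wf = e^{i(\alpha + \beta \cdot \xi)} u^*$, which is \eqref{eq:rigid} with $x_0 = -\beta/(2\pi)$.

Conversely, \eqref{eq:rigid} implies $|\wf| = u^*$ and $\| f \|_{L^p} = \| f^\sharp \|_{L^p}$, so both inequalities are equalities. Finally, $f^\sharp$ is radial and real-valued because $u^*$ is. \hfill $\qed$

\appendix

\section{Reduction to Riesz's Inequality}

We used \eqref{ineq:BLL} only to prove the following estimate. For readers who prefer to rely on less, we include the standard induction that derives it from Riesz's inequality \cite[Theorem 3.7]{LiLo}. The latter states that $\int h \, (u \ast w) \leq \int h^* (u^* \ast w^*)$ for nonnegative $h,u,w$ vanishing at infinity.

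\begin{lemma}
Let $p=2m$, $0 \leq u \in L^{p'}(\R^d)$, and $v=u^*$. Then $\| u^{[m]} \|_{L^2} \leq \| v^{[m]} \|_{L^2}$.
\end{lemma}

\begin{proof}
For $1 \leq k \leq m$, Young's inequality gives $u^{[k]} \in L^{p/(p-k)}$, so this function vanishes at infinity. We claim that
\begin{equation} \label{ineq:sets}
\int_A u^{[k]} \leq \int_{A^*} v^{[k]} \quad \mbox{for every set $A$ of finite measure}.
\end{equation}
For $k=1$, this follows by integrating $|A \cap \{u>t\}| \leq |A^* \cap \{v>t\}|$ over $t>0$.

Assume \eqref{ineq:sets} for some $k<m$, and put $w = u^{[k]}$. Given a centered ball $B$, let $t$ be the value of $w^*$ on $\pt B$, and choose a set $E$ with $|E|=|B|$ and $\{w>t\} \subset E \subset \{w \geq t\}$. Then $\int_B w^* = \int_E w \leq \int_B v^{[k]}$. By the layer-cake formula, we obtain $\int \kappa w^* \leq \int \kappa v^{[k]}$ for every radial nonincreasing $\kappa \geq 0$.

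The function $\kappa = \mathbf{1}_{A^*} \ast v$ is of this kind. Indeed, $v$ is a superposition of indicator functions of centered balls, and the intersection of two balls does not gain volume as their centers move apart. Riesz's inequality therefore gives
$$
\int_A u^{[k+1]} \leq \int_{A^*} v \ast w^* = \int \kappa w^* \leq \int \kappa v^{[k]} = \int_{A^*} v^{[k+1]},
$$
which completes the induction.

Finally, we apply \eqref{ineq:sets} with $k=m$ to the sets $\{W>t\}$, where $W = u^{[m]}$, and integrate over $t>0$. This yields $\| W \|_{L^2}^2 \leq \int W^* v^{[m]} \leq \| W \|_{L^2} \| v^{[m]} \|_{L^2}$, and the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BrLiLu}
H.~J. Brascamp, E.~H. Lieb, and J.~M. Luttinger.
A general rearrangement inequality for multiple integrals.
{\em J. Functional Analysis}, 17:227--237, 1974.

\bibitem{BuLeScSo}
L.~Bugiera, E.~Lenzmann, A.~Schikorra, and J.~Sok.
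On symmetry of traveling solitary waves for dispersion generalized NLS.
{\em Nonlinearity}, 33, 2020. arXiv:1908.06771.

\bibitem{BuLeSo}
L.~Bugiera, E.~Lenzmann, and J.~Sok.
On symmetry and uniqueness of ground states for linear and nonlinear elliptic PDEs.
{\em SIAM J. Math. Anal.}, 54, 2022. arXiv:1908.06774.

\bibitem{Ch}
M.~Charalambides.
On restricting Cauchy--Pexider equations to submanifolds.
arXiv:1203.5370, 2012.

\bibitem{ChSh}
M.~Christ and S.~Shao.
On the extremizers of an adjoint Fourier restriction inequality.
{\em Adv. Math.}, 230:957--977, 2012.

\bibitem{Fe}
I.~Feny\H{o}.
\"Uber eine L\"osungsmethode gewisser Funktionalgleichungen.
{\em Acta Math. Acad. Sci. Hungar.}, 7:383--396, 1956.

\bibitem{Fo}
D.~Foschi.
Maximizers for the Strichartz inequality.
{\em J. Eur. Math. Soc.}, 9:739--774, 2007.

\bibitem{Fr}
R.~L. Frank.
Rearrangement methods in the work of Elliott Lieb.
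arXiv:2207.05153, 2022.

\bibitem{HaLi}
G.~H. Hardy and J.~E. Littlewood.
Notes on the theory of series (XIX): A problem concerning majorants of Fourier series.
{\em Quart. J. Math.}, 6:304--315, 1935.

\bibitem{LeSo}
E.~Lenzmann and J.~Sok.
A sharp rearrangement principle in Fourier space and symmetry results for PDEs with arbitrary order.
{\em Int. Math. Res. Not. IMRN}, 2021. Statement numbers refer to arXiv:1805.06294.

\bibitem{LiLo}
E.~H. Lieb and M.~Loss.
{\em Analysis}, second edition. Graduate Studies in Mathematics 14, American Mathematical Society, 2001.

\bibitem{Ro}
C.~A. Rogers.
A single integral inequality.
{\em J. London Math. Soc.}, 32:102--108, 1957.

\end{thebibliography}

\end{document}
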